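# When Instant-Runoff Voting Stays Hard to Manipulate: A Phase Transition in Smoothed Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Manipulating Instant-Runoff Voting (IRV) is NP-complete, even for one voter, but experiments have long suggested that this hardness disappears in noisy elections. We determine when it does. An adversary chooses $n$ ballots over $m$ candidates, and each ballot is then independently replaced by a uniformly random ranking with a fixed probability in $(0,1)$. For $n=\lceil m^\alpha\rceil$ and a coalition of $\lceil m^\beta\rceil$ manipulators, with $0\le\beta<\alpha$, we prove a dichotomy. If $\alpha\ge4+2\beta$, manipulation can be decided exactly in expected polynomial time. If $\alpha<4+2\beta$, no polynomial-time algorithm decides it with probability $2/3$, unless $\mathrm{NP}=\mathrm{RP}$. For a single manipulator, the transition occurs at $n=m^4$. Below this exponent, the problem remains hard even when 99% of the ballots are pure noise.

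## 1 Introduction

### 1.1 Motivation

Bartholdi, Tovey and Trick [2] proposed computational hardness as a protection against strategic voting. The most prominent example is IRV, also called the single-winner Single Transferable Vote (STV): Bartholdi and Orlin [1] showed that it is NP-complete to decide whether one voter can make a given candidate win.

A recurring objection is that this is only a worst-case statement [5, 11, 18]. The reduction relies on scores that are balanced to within a few votes, and a little noise destroys such a balance. In the experiments of Walsh [21], manipulation of random IRV elections was almost always easy to decide.

Smoothed analysis [19] makes the objection precise by asking whether a problem remains hard after a worst-case instance has been randomly perturbed. Baumeister, Hogrebe and Rothe [3] called for such analyses in computational social choice. To our knowledge, the smoothed complexity of IRV manipulation has remained open. We settle it for perturbations that replace ballots by random rankings.

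### 1.2 Contributions

We show that the complexity changes when the coalition size $B$ crosses $\sqrt n/m^2$.

Up to this size, we give an algorithm that is always correct and runs in expected polynomial time, whatever the profile before perturbation (Theorem 3.3). This result also covers Impartial Culture.

At every larger exponent with $B$ still below $n$, we prove that manipulation is hard, for any constant noise level below 1 (Theorem 4.5). The main difficulty is that the noise in each score is much larger than the coalition, so a reduction cannot arrange ties in advance. Our construction waits for the noise to create ties, records how they are resolved, and hashes this record into a truth assignment.

The hardness is robust. For $\alpha<4$ and every $\eta>0$, it is hard to distinguish elections in which one voter can elect the target from elections in which $n^{1/2-\eta}$ additional voters cannot change the winner at all (Corollary 4.6).

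### 1.3 Related Work

In the worst case, Conitzer, Sandholm and Lang [6] gave an algorithm for one manipulator whose running time is exponential in $m$. Coleman and Teague [4] handled coalitions by enumerating elimination orders. Our algorithm is a pruned enumeration of this kind, and only its analysis is new. Hillebrand et al. [12] recently showed that bribery in STV is NP-hard to approximate within $n^{1-\zeta}$, strengthening a result of Xia [22]. These results concern unperturbed profiles.

For random elections with a fixed number of candidates, the critical coalition size is $\sqrt n$ [16, 23]. Quantitative versions of the Gibbard–Satterthwaite theorem [11, 13, 17] show that a random manipulation succeeds with inverse-polynomial probability under Impartial Culture. They do not give a method for deciding a typical instance. Xia and Zheng [24] proved smoothed hardness for a different problem, winner determination under the Kemeny and Slater rules.

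Our hardness proof uses several known ideas. Letting one ballot make a sequence of decisions comes from [1]. The ability of IRV counts to simulate computation underlies their P-completeness [7]. We use random affine maps as in Valiant and Vazirani [20]. Finally, Lemma 4.2 uses the observation that a candidate with an above-average score cannot be eliminated. Durand [8] used it to prove that IRV resists coalitions when a unanimous profile is perturbed and $m$ is fixed.

### 1.4 Limitations

The lower bound needs a constant fraction of adversarial ballots, although this fraction can be arbitrarily small. It therefore does not settle pure Impartial Culture with $\alpha<4+2\beta$. The hard instances also have polynomially many candidates, so they say little about elections with a handful of candidates.

### 1.5 Roadmap

Section 2 sets up the model. Sections 3 and 4 treat the tractable and the hard regime. Section 5 lists open questions.

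## 2 Definitions and Notations

### 2.1 Profiles and IRV

A *profile* consists of $n$ strict rankings, called *ballots*, of a set $C$ of $m$ candidates. For $c\in K\subseteq C$, the *score* $s_K(c)$ is the number of ballots that rank $c$ first among $K$.

Fix any priority order on $C$. A candidate *loses to* another if it has a lower score, or the same score and a lower priority. IRV repeatedly eliminates the remaining candidate who loses to all the others. This gives an *elimination order* $(c_1,\dots,c_m)$, whose last element is the winner.

### 2.2 Manipulation

In the problem **Manipulation**, we are given a profile, a candidate $p$ and an integer $B$. The question is whether some $B$ additional ballots make $p$ win. The notation $s_K(c)$ never includes these additional ballots.

A sequence of distinct candidates $(c_1,\dots,c_t)$ is *$B$-admissible* if, for every $u\le t$,
$$
s_{K_u}(c_u)\le \min_{c\in K_u}s_{K_u}(c)+B,\qquad\text{where }K_u=C\setminus\{c_1,\dots,c_{u-1}\}.
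$$
Every elimination order obtained by adding at most $B$ ballots is $B$-admissible.

### 2.3 Perturbed Profiles

Fix a rational $\theta\in[0,1)$. Starting from a *base profile*, each ballot is independently *kept* with probability $\theta$. Otherwise, it is replaced by an independent uniform ranking, called a *random ballot*. The case $\theta=0$ is Impartial Culture. Algorithms and manipulators see the perturbed profile.

We write $U$ for the number of random ballots, and $R_K(c)$ for their contribution to $s_K(c)$.

### 2.4 Asymptotic Regimes

Fix rationals $0\le\beta<\alpha$, and set
$$
n=\lceil m^\alpha\rceil,\qquad B=\lceil m^\beta\rceil,\qquad L=\ln n .
$$
A single manipulator corresponds to $\beta=0$. All asymptotics are for $m\to\infty$, with constants depending only on the fixed parameters. "With high probability" means with probability $1-o(1)$. We use the standard inequalities of Chernoff, Hoeffding and Bernstein [9].

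## 3 The Tractable Regime

Assume that $\alpha\ge4+2\beta$, so that $Bm^2\le2\sqrt n$. The algorithm builds the tree of all $B$-admissible sequences. It then tests whether the manipulators can realize one of the complete orders ending with $p$.

### 3.1 Testing an Elimination Order

The following test is standard (see [4]), and we prove it for completeness.

**Lemma 3.1.** *One can decide in polynomial time whether $B$ additional ballots can produce a given elimination order $(c_1,\dots,c_m)$.*

*Proof.* Set $y_0=0$. For $t=1,\dots,m-1$, set $y_t(c_t)=y_{t-1}(c_t)$. For $c\in K_{t+1}$, let $y_t(c)$ be the least integer $y\ge y_{t-1}(c)$ such that $c_t$, with score $s_{K_t}(c_t)+y_t(c_t)$, loses to $c$, with score $s_{K_t}(c)+y$. We claim that the order is realizable exactly when $\sum_{c\in K_t}y_t(c)\le B$ for every $t$.

A ballot stays with a candidate until that candidate is eliminated. By induction on $t$, any realization therefore gives $c$ at least $y_t(c)$ additional votes in round $t$. This proves necessity.

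Conversely, go through the rounds, assigning free manipulators so that exactly $y_t(c)$ are assigned to $c$ in round $t$. Free them when $c$ is eliminated. Each manipulator ranks her assigned candidates in chronological order, followed by $c_m$ if it is not yet listed. A manipulator who is free in round $t$ then votes for a candidate other than $c_t$. Hence $c_t$ receives exactly $y_t(c_t)$ additional votes, and every other $c$ receives at least $y_t(c)$. ∎

### 3.2 Size of the Search Tree

When a candidate is eliminated, its random ballots are scattered uniformly among the others. We show that this rarely leaves two candidates near the minimum, whatever the previous scores were.

**Lemma 3.2.** *Throw $R\le n$ balls independently and uniformly into $j$ bins, where $2\le j\le n$, and add arbitrary fixed integers to the counts to obtain scores. Suppose that $\mu=R/j\ge1600B^2L$. Then the expected number of bins whose score is within $B$ of the minimum is at most $1+500B\sqrt{L/\mu}$.*

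*Proof.* Put $\varepsilon=\sqrt{L/\mu}$ and $H=\lfloor1/(20\varepsilon)\rfloor$. Then $2B\le H\le\varepsilon\mu$ and $H-B\ge1/(80\varepsilon)$. Call a vector of counts *typical* if every count is within $4\varepsilon\mu$ of $\mu$. By Chernoff's inequality, atypical vectors contribute at most $2j^2n^{-5}\le B\varepsilon$ to the expectation.

Call a bin *contested* if its score differs by at most $B$ from the lowest score of the other bins. The quantity to be bounded is at most one plus the number $Y$ of contested bins.

Take a typical vector, a contested bin $c$ and an integer $z\in(B,H]$. Move $z$ balls from $c$ to a bin $d$ of highest score among the others. This multiplies the multinomial probability by at least
$$
\Big(\frac{1-5\varepsilon}{1+5\varepsilon}\Big)^{H}\ge1-10\varepsilon H\ge\frac12 .
$$
In the new vector, $c$ is the unique lowest bin and $d$ is the unique highest. The gap between $c$ and the lowest other bin has increased by $z$ if $j\ge3$, and by $2z$ if $j=2$. Since this gap was originally in $[-B,B]$, the new vector arises from at most $2B+1$ choices of the original vector, $c$ and $z$. Double counting gives
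$$
\tfrac12(H-B)\,\mathbb E[Y\mathbf 1_{\rm typical}]\le2B+1 .
$$
Thus $\mathbb E[Y\mathbf 1_{\rm typical}]\le480B\varepsilon$. ∎

Now condition on which ballots are random and on their first choices. Except with probability $e^{-\Omega(n/m)}=e^{-\Omega(m^3)}$, every candidate is first on at least $(1-\theta)n/(2m)$ random ballots. The tree always has $O(m!)$ nodes, so the exceptional case contributes $o(1)$ to its expected size. Assume that we are not in that case.

Fix a sequence $(c_1,\dots,c_t)$ with $1\le t\le m-2$. Reveal the first choice of each random ballot among each of $K_1,\dots,K_t$. This determines whether the sequence is admissible. Given this information, the random ballots held by $c_t$ move independently and uniformly into $K_{t+1}$.

Lemma 3.2 applies with $\mu=\Omega(n/m^2)$, which is $\Omega(B^2m^2)$ and hence exceeds $1600B^2L$. Conditionally on being in the tree, the node therefore has
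$$
1+O\big(Bm\sqrt{L/n}\big)=1+O(\sqrt L/m)
$$
children in expectation. There are at most $m$ nodes of depth one, so the expected size of the tree is at most $m^2e^{O(\sqrt L)}=m^{2+o(1)}$. Together with Lemma 3.1, this proves our first theorem.

**Theorem 3.3.** *Let $\theta\in[0,1)$ and $\alpha\ge4+2\beta$. There is a deterministic algorithm for Manipulation that is correct on every input and whose expected running time on the perturbed profile is polynomial, uniformly over all base profiles.*

## 4 The Hard Regime

Assume now that $\theta\in(0,1)$ and $\beta<\alpha<4+2\beta$. We reduce from 3-SAT. Let $\varphi$ have $k$ variables and at most $k$ clauses. Adding unused variables lets us assume that $k$ is large.

The election contains *pools* of candidates with equal expected scores, which are eliminated one pool at a time. The order within a pool depends on the noise. A large pool has a noticeable chance of producing a near-tie, at which the manipulators can change this order. Other candidates, the *recorders*, store the order. A third group, the *gates*, hashes the stored information and evaluates $\varphi$ on the result.

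### 4.1 Parameters

Choose a rational $\gamma>0$ such that
$$
\alpha/2-\beta\le\gamma\le\alpha/2,\qquad\gamma<2,\qquad\gamma<\alpha-\beta .
$$
If $\alpha/2>\beta$, take $\gamma=\alpha/2-\beta$. Otherwise, any small $\gamma$ works. Next, fix an integer $a\ge50$ so large that
$$
\gamma\,\frac{a+12}{2a}<1\qquad\text{and}\qquad\gamma\,\frac{2a+13}{2a}<\alpha-\beta .
$$
Set $m=\lceil k^{2a/\gamma}\rceil$ and $q=\lceil m^{\alpha/2-\gamma}\rceil$. Then $q\le B$, $n=\Theta(q^2k^{4a})$ and $L=\Theta(\log k)$. Only $q$ manipulators will be needed. The other parameters are as follows.

| Parameter | Order of magnitude | Role |
|---|---|---|
| $h=k^{a+12}$ | | number of core candidates |
| $M=k^{a-2}$ | | bound on the number of gadget candidates |
| $N=k^{a-7}$ | | size of a pool |
| $r=k^3$ | | number of pools |
| $\ell=\lceil\log_2N\rceil$ | $L$ | length of a label |
| $g=\sqrt n/h$ | $qk^{a-12}$ | noise in one transfer of random ballots |
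| $\Delta=qkN^2$ | $qk^{a-7}N$ | bound on score errors |
| $D=q\Delta$ | $q^2k^{2a-13}$ | ballots per level |
| $S=\lfloor(1-1/k)n/h\rfloor$ | $q^2k^{3a-12}$ | baseline number of ballots |

Explicitly, $\Delta=qk^{2a-13}$, which is $k$ times the entry $qk^{a-7}N$ in its row. The choice of $a$ gives $h\le m$. It also gives $B=o(D)$, since $D=\Theta(nk^{-2a-13})$. Comparing exponents, we obtain
$$
L^2N\sqrt D+Lk\sqrt S+LgM=o(\Delta),\tag{1}
$$
$$
k^2MD=o(S),\qquad L\sqrt{nh}=o(kMD).\tag{2}
$$

### 4.2 The Base Profile

Draw a uniformly random affine map $\psi:\mathbb F_2^{rN\ell}\to\mathbb F_2^k$. Build a circuit for $\rho\mapsto\varphi(\psi(\rho))$ from $O(krN\ell)$ NAND gates, with fan-in at most two and fan-out $O(k)$. Number the gates in topological order.

**Candidates.** The *gadget candidates* are:

- the members of $r$ pools $X_1,\dots,X_r$ of size $N$, where the members of a pool carry distinct labels in $\{0,1\}^\ell$;
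- a recorder $z(i,t,j,b)$ for each $i\le r$, $t\le N$, $j\le\ell$ and $b\in\{0,1\}$;
- one candidate for each gate, the output gate being the target $p$.

The recorder $z(i,t,j,1)$ represents input bit $(i,t,j)$ of the circuit. There are $O(k^4N\log k)=o(M)$ gadget candidates. We add a *default winner* $w$, and enough *dummies* to obtain a *core* of $h$ candidates. The remaining $m-h$ candidates are *extras*. The core, the pools, the recorders and $w$ are named independently of $\psi$.

**Levels.** Each core candidate $c\ne w$ has an initial level $\lambda(c)\le M$:

| Candidate | Initial level |
|---|---|
| member of $X_i$ | $4N(i-1)$ |
| recorder $z(i,t,j,b)$ | $4N(i-1)+3t-1$ |
| gate number $u\ge1$ | $4Nr+u$ |
| dummy | $M$ |

Candidate $c$ *owns* $S+\lambda(c)D$ base ballots, meaning that these ballots rank it first. Candidate $w$ owns the rest, which number $(1+o(1))n/k$ by (2).

**Ballots.** A *parcel of size $u$* from $c$ to $d$ is a set of $uD$ ballots owned by $c$ that begin with $c\succ d\succ w$. A *boost* is a parcel of size $kM$. We use the following parcels.

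1. Each $x\in X_i$ sends a parcel of size 4 to every other member of $X_i$.
2. For all $t$ and $j$, each $x\in X_i$ sends a parcel of size 1 to $z(i,t,j,b)$, where $b$ is the $j$-th bit of its label.
3. Each $z(i,t,j,b)$ sends a parcel of size 1 to $z(i,t',j,b)$ for every $t'>t$, and a boost to its twin $z(i,t,j,1-b)$.
4. Each input recorder and each gate sends a boost to every gate that reads it.

By (2), parcels use $o(S)$ of the ballots of any gadget candidate $c$. Its remaining ballots are *plain*: they begin with $c\succ w$. The ballots of a dummy $d$ begin with $d\succ p\succ w$. On every base ballot, $p$ comes directly after $w$ unless it has already been listed. The rest of each ballot is arbitrary.

A *block* is a parcel, the set of plain ballots of a gadget candidate, or the set of ballots owned by a dummy or by $w$. Since IRV is anonymous, we may generate the perturbed profile as follows. Draw an independent binomial number of kept ballots for each block, which determines $U$. Then add the first $U$ terms of an independent sequence of $n$ uniform rankings.

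### 4.3 Controlling the Noise

A *working set* is obtained from the core by deleting some gadget candidates. A *marked chain* is a sequence of working sets $K_1\supseteq\dots\supseteq K_N$ together with gadget candidates $x_t\in K_t$, such that $x_t\notin K_{t+1}$ for $t<N$.

**Lemma 4.1.** *For every $\psi$, the following properties hold with high probability.*

- **(G1)** *In each block of $u$ ballots, the number kept is within $L\sqrt u$ of $\theta u$.*
- **(G2)** *If $c\in K$ and $|K|\le8h/\theta$, then $|R_K(c)-U/|K||\le L\sqrt{nh}$.*
- **(G3)** *If $K$ is a working set and $c\in K$, then $|R_K(c)-U/|K||\le L\sqrt{n/h}+LgM$.*
- **(G4)** *Every marked chain satisfies*
$$
\sum_{t<N}\big(R_{K_{t+1}}(x_{t+1})-R_{K_t}(x_{t+1})\big)\ge\frac U{|K_N|}-\frac U{|K_1|}-LgM .
$$

*Proof.* Property (G1) follows from Hoeffding's inequality and a union bound over at most $n$ blocks. For the other properties, condition on $U$.

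In (G2), each of the $e^{O(hL)}$ inequalities fails with probability at most $2e^{-2L^2h}$.

For (G3), split $R_K(c)$ into $R_{\rm core}(c)$ and a remainder. The first term is binomial with mean $U/h$. It deviates by more than $L\sqrt{n/h}$ with probability at most $2e^{-L^2/3}$, and there are $h$ such terms. The remainder is binomial with mean $U/|K|-U/h\le2g^2M$. Since $g\ge L$, Bernstein's inequality shows that it deviates by more than $LgM$ with probability at most $2e^{-L^2M/5}$. There are at most $h2^M$ remainders.

For (G4), fix a marked chain and consider one uniform ranking. Let $A_t$ be the event that $x_{t+1}$ is first among $K_{t+1}$ but not among $K_t$, and let $Y=\sum_{t<N}\mathbf 1_{A_t}$. Then
$$
\mathbb EY=1/|K_N|-1/|K_1|\le2M/h^2 .
$$
For $t<u$, the event $A_t$ is invariant under permutations of $K_{u+1}$. Hence $\Pr(A_t\cap A_u)\le\Pr(A_t)/|K_{u+1}|\le2\Pr(A_t)/h$, which gives
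$$
\mathbb EY^2\le(1+4N/h)\,\mathbb EY\le4M/h^2 .
$$
A sum of $U$ independent copies of a nonnegative variable $Y$ falls at least $\tau$ below its mean with probability at most $\exp(-\tau^2/(2U\,\mathbb EY^2))$ [15]. For $\tau=LgM$, this is at most $e^{-L^2M/8}$. There are at most $(N+1)^MM^N=e^{O(ML)}$ marked chains. ∎

Let $\mathcal G$ be the event that (G1)–(G4) hold. For a working set $K$ and $c\in K\setminus\{w\}$, the *level* $\lambda_K(c)$ is $\lambda(c)$ plus the sizes of the parcels sent to $c$ by candidates outside $K$.

The base ballots that count for $c$ in $K$ form $O(NL)$ blocks of at most $4D$ ballots and $O(k)$ blocks of at most $2S$ ballots. On $\mathcal G$, properties (G1) and (G3) together with (1) give, uniformly in $K$ and $c$,
$$
s_K(c)=\frac U{|K|}+\theta S+\theta D\,\lambda_K(c)+o(\Delta).\tag{3}
$$
Moreover, $w$ has $\Theta(n/k)$ kept ballots, so it has the highest score in every working set.

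### 4.4 The Course of the Election

The next lemma shows that, on $\mathcal G$, the winner depends only on the orders within the pools. The *record* of an elimination order is the string $\rho\in\{0,1\}^{rN\ell}$ whose bit $(i,t,j)$ is the $j$-th bit of the label of the $t$-th eliminated member of $X_i$.

**Lemma 4.2.** *On $\mathcal G$, every $(\theta D/2)$-admissible elimination order has the following form.*

1. *The extras are eliminated first.*
2. *Then come phases $i=1,\dots,r$, each consisting of steps $t=1,\dots,N$. A step eliminates one member $x$ of $X_i$, followed by the $\ell$ recorders $z(i,t,j,b)$ for which $b$ differs from the $j$-th bit of the label of $x$.*
3. *Then the gates that have value 0 on the record $\rho$ are eliminated.*
4. *The winner is $p$ if $\psi(\rho)$ satisfies $\varphi$, and $w$ otherwise.*

*Proof.* **Extras.** Suppose that the remaining set $K$ strictly contains the core. Every core candidate owns at least $(1-o(1))\theta n/h$ kept ballots. If $|K|>8h/\theta$, the average score, and hence the lowest score, is below $\theta n/(8h)$. If $|K|\le8h/\theta$, an extra holds no kept ballot, and by (G2) and (2) the contributions of random ballots differ by $o(n/h)$. In both cases, every core candidate is $\Omega(n/h)$ above the minimum. Since $D=o(n/h)$, an extra is eliminated.

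**Phases.** Since $\Delta\le D$, equation (3) shows that the candidate eliminated from a working set has minimum level. We proceed by induction on the steps, measuring levels relative to $4N(i-1)$.

Before step $t$, the remaining members of $X_i$ have level $4t-4$. Consider a recorder $z(i,t',j,b)$ with $t'\ge t$. In each earlier step $u$ of this phase, it gained exactly one level. The gain came from the eliminated pool member if that member's $j$-th bit was $b$, and from the eliminated recorder $z(i,u,j,b)$ otherwise. Its level is therefore $3t'+t-2$. This equals $4t-2$ for $t'=t$, and is at least $4t+1$ for $t'>t$. Surviving recorders of earlier steps have been boosted. Candidates of later phases, gates and dummies have level at least $4N$.

Thus a pool member $x$ is eliminated next. The rest of the pool rises to level $4t$, and the recorders of step $t$ that agree with the label of $x$ rise to $4t-1$. The other $\ell$ recorders of this step stay at $4t-2$, below everyone else. They send no parcels to one another, so they are eliminated next, and each boosts its twin.

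**Gates.** After the phases, an input recorder has been eliminated exactly when its bit is 0. Treat the gates in topological order. Once the earlier gates of value 0 are gone, a gate has received a boost exactly when one of its inputs is 0, that is, when its own value is 1. A gate of value 0 then has the unique minimum level and is eliminated.

**The winner.** Let $v=p$ if $p$ has survived, and $v=w$ otherwise. As long as $v$ remains, a dummy holds no kept ballots other than its own, which number $\theta(S+MD)+o(\Delta)$. Candidate $v$ holds at least $\theta(S+kMD)-o(\Delta)$ kept ballots. By (G2) and (2), $v$ cannot be eliminated while a dummy remains.

Once the dummies are gone, $v$ holds all their kept ballots, which number $(1-o(1))\theta n$. Only $o(n)$ base ballots are not owned by dummies. By (G2), $v$ then leads every other candidate by $\Omega(n)$ until the end. ∎

Since $B=o(D)$, the manipulators cannot elect $p$ on $\mathcal G$ if $\varphi$ is unsatisfiable. It remains to show that they can produce many different records.

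### 4.5 Ties Created by the Noise

We first define an auxiliary process that makes sense for every outcome of the noise, even outside $\mathcal G$. It starts from the core and performs the steps of Lemma 4.2(2). At each step it removes the remaining pool member who loses to the other members of its pool, and then the $\ell$ prescribed recorders.

Given the earlier phases, this defines the *unaided order* $(x_1,\dots,x_N)$ of $X_i$. Let $K_t$ now denote the working set before step $t$ of that order. Step $t$ is *close* if some remaining pool member other than $x_t$ has score less than $s_{K_t}(x_t)+q$. The phase is *close* if it contains a close step.

We let the manipulators intervene through independent fair coins $\omega_1,\dots,\omega_r$. If phase $i$ is close and $\omega_i=1$, let $x_i^*$ be the member removed at its first close step. Otherwise, let $x_i^*=x_N$. The phase is then played with $q$ additional votes for $x_i^*$, and the next phase starts from the resulting set.

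Supporting $x_N$ leaves the unaided order unchanged. Supporting the member removed at the first close step preserves the earlier steps and changes that step. Hence *in a close phase, the two values of the coin give different orders.*

On $\mathcal G$, every record of this process is achievable in the real election. Let $q$ manipulators vote
$$
x_1^*\succ x_2^*\succ\dots\succ x_r^*\succ w\succ\cdots,
$$
and let the others rank $w$ first. By Lemma 4.2, the $q$ ballots are with $x_i^*$ at the start of phase $i$, and they support no other member of $X_i$. The real election therefore removes pool members exactly as the auxiliary process does.

Let $T_i$ be the number of close phases among the first $i$, with $T_0=0$.

**Lemma 4.3.** *For every $\psi$ and every $i\le r$, with probability taken over the noise and the coins,*
$$
\Pr(T_{i-1}<2k\text{ and phase }i\text{ is close})\ \ge\ \frac1{33k}\,\Pr(T_{i-1}<2k\text{ and }\mathcal G).
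$$

*Proof.* Let $\mathcal T$ be the event on the left. Let $\mathcal S$ be the event that $T_{i-1}<2k$, that $\mathcal G$ holds and that phase $i$ is not close. It suffices to prove $\Pr(\mathcal S)\le32k\Pr(\mathcal T)$. We do so by modifying each outcome of $\mathcal S$ in many ways to obtain outcomes of $\mathcal T$.

*Many members come near the minimum before they are eliminated.* Fix an outcome in $\mathcal S$. For $t<N$, define the *clearance*
$$
Z(x_{t+1})=\min_{u\le t}\big(s_{K_u}(x_{t+1})-s_{K_u}(x_u)\big).
$$
It is at least $q$, because no step is close. Taking $u=t$ and telescoping, we get
$$
\sum_{t<N}Z(x_{t+1})\le s_{K_N}(x_N)-s_{K_1}(x_1)-\sum_{t<N}\big(s_{K_{t+1}}(x_{t+1})-s_{K_t}(x_{t+1})\big).\tag{4}
$$
Put $V=U/|K_N|-U/|K_1|+4\theta D(N-1)$. By (3), the first difference on the right of (4) is $V+o(\Delta)$. The $t$-th term of the last sum consists of the kept ballots of the parcel from $x_t$ to $x_{t+1}$, plus a gain in random ballots. By (G1), (G4) and (1), this sum is at least
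$$
V-2LN\sqrt D-LgM=V-o(\Delta).
$$
The clearances therefore sum to at most $\Delta$. Hence at least $N/2$ members have clearance at most $4\Delta/N=4qkN$.

*A small change makes the phase close.* Choose such a member $x$ and one of the $q$ integers $z\in[Z(x)-q+1,Z(x)]$. Decrease by $z$ the number of kept plain ballots of $x$, and increase by $z$ the number of kept ballots of $w$.

This preserves $U$, the random ballots and the earlier phases. Within $X_i$, it lowers the score of $x$ by $z$ in every working set and changes no other score. The unaided order is unchanged until the first step $u$ at which $x$ is less than $q$ above $x_u$. Such a step exists because $z>Z(x)-q$, and $x$ is not below $x_u$ there because $z\le Z(x)$. The new outcome thus belongs to $\mathcal T$.

At its first close step, exactly two members are less than $q$ above the minimum, and $x$ is one of them. Consequently, each outcome of $\mathcal T$ arises from at most $8qkN$ pairs $(x,z)$, and such a pair determines the original outcome.

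*The change barely affects the probability.* We modified two independent binomial counts, each with some number $u\ge S/2$ of trials. By (G1), each started within $L\sqrt u$ of its mean, and it moved by $z\le4qkN=o(\sqrt S/L)$. In this range, consecutive binomial probabilities have ratio $1+O(L/\sqrt S)$. The probability of the outcome is therefore multiplied by $1+o(1)$, which is at least $1/2$.

Double counting gives $\frac12\cdot\frac{qN}2\cdot\Pr(\mathcal S)\le8qkN\Pr(\mathcal T)$, as required. ∎

For a given outcome of the noise, let $\mathcal R$ be the set of records that the auxiliary process produces as the coins vary.

**Lemma 4.4.** *With high probability, $|\mathcal R|\ge2^{2k-1}$. Moreover, $\mathcal R$ is independent of $\psi$.*

*Proof.* Sum the inequality of Lemma 4.3 over $i$. At most $2k$ of the events on the left can occur together, while each event on the right contains $\{T_r<2k\}\cap\mathcal G$. Thus
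$$
\Pr(T_r<2k\text{ and }\mathcal G)\le66k^2/r=66/k .
$$
By Lemma 4.1 and Markov's inequality, with high probability over the noise, at least half of the coin sequences give $T_r\ge2k$.

Fix such noise. By induction on the phases, two coin sequences with the same record have the same close phases and the same coins in those phases. A record with $T_r\ge2k$ thus accounts for at most a fraction $2^{-2k}$ of the coin sequences. This proves the bound on $|\mathcal R|$.

Finally, $\mathcal R$ is a fixed function of the kept counts in the blocks owned by pool members, of $U$, and of the sequence of uniform rankings. These blocks do not depend on $\psi$, and neither does the total number of other ballots. The joint distribution of these variables is therefore the same for every $\psi$. ∎

### 4.6 Completing the Reduction

Suppose that $\sigma$ satisfies $\varphi$. Conditionally on $\mathcal R$, the values $\psi(\rho)$ for $\rho\in\mathcal R$ are uniform and pairwise independent. By Chebyshev's inequality, none of them equals $\sigma$ with probability at most $2^k/|\mathcal R|$. Lemmas 4.1, 4.2 and 4.4 now show that, with high probability over $\psi$ and the noise:

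- if $\varphi$ is satisfiable, the $B$ manipulators can elect $p$;
- if $\varphi$ is unsatisfiable, $w$ wins after any addition of at most $\theta D/2$ ballots.

The election has size polynomial in $k$. It can be built and perturbed in randomized polynomial time, up to negligible sampling error. An algorithm that is correct with probability $2/3$ on the perturbation of every base profile would thus decide 3-SAT with probability $2/3-o(1)$. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, which implies $\mathrm{NP}=\mathrm{RP}$ [14]. We have proved our main theorem.

**Theorem 4.5.** *Let $\theta\in(0,1)$ and $0\le\beta<\alpha<4+2\beta$. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm decides Manipulation with probability at least $2/3$ for every base profile, where the probability is over the perturbation and the algorithm's coins.*

In particular, this excludes an exact algorithm with expected polynomial running time, since such an algorithm could be stopped after three times its time bound. Theorems 3.3 and 4.5 therefore form a dichotomy over all exponents $0\le\beta<\alpha$.

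For $\beta=0$, we have $q=1$ and $D=\Theta(n^{1/2-13/(4a)})$. Since $a$ can be arbitrarily large, the reduction also gives the following gap.

**Corollary 4.6.** *Let $\theta\in(0,1)$, $0<\alpha<4$ and $\eta>0$. In the sense of Theorem 4.5, it is hard to distinguish perturbed profiles in which one additional voter can elect $p$ from those in which $p$ loses and no $n^{1/2-\eta}$ additional voters can change the winner.*

## 5 Future Work

The main remaining case is Impartial Culture with $\alpha<4+2\beta$, where no adversarial ballots are available to encode a formula. An intermediate question is how quickly $\theta$ may tend to 0 while manipulation stays hard. It would also be useful to locate the transition more finely than by its exponent, and to study other rules that are NP-hard to manipulate, such as those of Nanson and Baldwin [10].
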